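\documentclass[12pt]{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\CL}{\mathsf{CL}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\poly}{\operatorname{poly}}

\title{General Matching and Related Problems in\\ Near-Linear Catalytic Space}
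\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A catalytic machine has a small workspace and a tape of borrowed memory, which it must hand back unchanged. Maximum matching in general graphs was recently placed in catalytic logspace \cite{CDKMS}, by an algorithm that borrows $\Omega(n^3m\log n)$ bits on a graph with $n$ vertices and $m$ edges. Chakraborty, Datta and Shandilya \cite{CDS} asked whether a near-linear amount of borrowed memory is enough.

We show that it is. A maximum matching in any graph can be constructed deterministically, in polynomial time, with $O(\log n)$ bits of workspace and $O(n\log n)$ catalytic bits. The same bounds hold for \emph{minimum-weight perfect matching} with polynomially bounded weights. We also get near-linear catalytic space for \emph{maximum rank completion} and for the optimum value of \emph{linear matroid intersection}. Lowering our bound for matching to $n^{1-\varepsilon}$ would give a polynomial-time algorithm for directed reachability in space $n^{1-\varepsilon}$, which is a long-standing open problem.
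\end{abstract}

\section{Introduction}\label{sec:intro}

Buhrman, Cleve, Kouck\'y, Loff and Speelman \cite{BCKLS} discovered that memory which is already full can still help a computation. In their class $\CL$, a logspace machine may write on a polynomially long catalytic tape, provided that it restores the initial contents before halting. They proved that $\TC^1\subseteq\CL$. The `compress or compute' method, developed in \cite{CLMP} among other works, has since added bipartite matching \cite{AM}, linear matroid intersection \cite{AAV} and matching in general graphs \cite{CDKMS}.

Membership in $\CL$ does not say how much memory has to be borrowed, and a second line of work studies this quantity. Cook and Pyne \cite{CP} solve directed reachability with a near-linear catalytic tape, and Chmel et al.\ \cite{Chmel} with a sublinear one. Chakraborty, Datta and Shandilya \cite{CDS} give near-linear bounds for the determinant and for planar matching, and sublinear bounds for distances and for bipartite planar graphs. They leave the following question open.
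\begin{center}
\emph{Does matching in general graphs have a catalytic logspace algorithm\\ with a near-linear catalytic tape?}
\end{center}
We are not aware of such an algorithm even for bipartite graphs, where matching is now known to be in $\NC$ \cite{CGGRT}.

Our starting point is the key idea of Chakraborty, Datta, Kusre, Mukhopadhyay and Sinhababu \cite{CDKMS}. They read an evaluation of the Tutte matrix from the catalytic tape. By a theorem of Geelen \cite{Geelen2000}, an evaluation that is not optimal can be improved by changing one variable. The current value of that variable is then a root of a known nonzero polynomial, so it can be erased and recovered later. Once enough values have been erased, there is room to run an ordinary algorithm. Both this algorithm and that of \cite{AM} keep a value for every edge, which on a dense graph already takes a quadratic number of bits.

In this paper we answer the question by keeping two numbers for every \emph{vertex}. Drawing fewer bits from the tape is not sufficient in itself, because each failure must still be blamed on a single stored number. We choose the evaluation so that this remains possible.

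\subsection*{Our results}

\begin{theorem}\label{thm:main1}
Let $G$ be a graph on $n$ vertices with integer edge weights of absolute value at most $W\ge1$. A deterministic catalytic machine can construct a maximum-weight matching of $G$, and a minimum-weight perfect matching if there is one, using
\[
O(\log (nW))\text{ workspace},\qquad O(n\log (nW))\text{ catalytic space},\qquad \poly(nW)\text{ time}.
\]
In particular, a maximum matching can be constructed in polynomial time with $O(\log n)$ workspace and $O(n\log n)$ catalytic space.
\end{theorem}

As in \cite{AM,CDKMS}, the choice among the optimal matchings may depend on the initial contents of the tape. The optimum value does not.

A \emph{mixed matrix} is one in which every entry is either a rational number or an indeterminate that occurs nowhere else. Maximum rank completion asks for values of the indeterminates that maximize the rank.

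\begin{theorem}\label{thm:main2}
For an $r\times c$ mixed matrix with an encoding of length $s$, the maximum rank and a completion attaining it can be computed in polynomial time, with $O(\log s)$ workspace and $O((r+c)\log s)$ catalytic space.
\end{theorem}

We do not obtain sublinear bounds, and a polynomial saving in Theorem~\ref{thm:main1} would be a major advance. Reachability in an $n$-vertex digraph reduces in logspace to perfect matching in a bipartite graph on at most $2n$ vertices, and a catalytic machine can be run on a blank tape. So a catalytic bound of $n^{1-\varepsilon}$ would put reachability in polynomial time and space $n^{1-\varepsilon}$. The best space bound we know of for polynomial time is $n/2^{\Theta(\sqrt{\log n})}$ \cite{BBRS}.

We now outline the proof of Theorem~\ref{thm:main1}. We read numbers $a_1,\dots,a_n$ from the tape and give the pair $uv$ the Cauchy-type entry $z^{w(uv)}/(a_u-a_v)$. As a function of $a_u$, a Pfaffian of this matrix has at most one simple pole for each other vertex $v$, and the residue there is the cofactor of the pair $uv$. So if changing the single \emph{edge} value $uv$ would improve the evaluation, then the \emph{vertex} value $a_u$ is a zero of a rational function that is visibly nonzero. This lets us erase it. If no such improvement exists, we prove that the evaluation exhibits the true optimum. To find the matching we read a second number $b_u$ for each vertex and use it to break ties. A tie that survives determines $b_u$, which can then be erased as well. Every erased number is replaced from a reserve of $O(n)$ cells. If the reserve runs out, we have $\Theta(n\log n)$ free bits, and these suffice for a local search over the numbers $a_u$.

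Several ingredients come from earlier work. The reserve is due to \cite{AM}, and is also used in \cite{AAV}. Our optimality test is a weighted form of Geelen's \cite{Geelen2000}. Its proof builds a dual solution in the sense of Edmonds \cite{Edmonds}; Cygan, Gabow and Sankowski \cite{CGS} earlier recovered such duals from the weights of near-perfect matchings. Our tie-breaking weights are an instance of the isolation of linear forms by Klivans and Spielman \cite{KS}, and isolation \cite{MVV} with few random bits goes back to \cite{CRS}. The treatment of cancellations in Lemma~\ref{lem:read} adapts an argument of \cite{CDKMS}.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Pfaffians}
Let $A$ be a skew-symmetric matrix indexed by a set $V$ of even size, and write $A[X]$ for its principal submatrix on $X$. The Pfaffian $\Pf A$ is a sum over the perfect matchings $M$ of the complete graph on $V$, in which $M$ contributes $\pm\prod_{uv\in M}A_{uv}$. The empty matrix has Pfaffian $1$, and $(\Pf A)^2=\det A$. For every $u\in V$,
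\begin{equation}\label{eq:expand}
\Pf A=\sum_{v\ne u}\pm A_{uv}\,\Pf A[V\setminus\{u,v\}].
\end{equation}
If $A$ is nonsingular and $|X|$ is even, then Jacobi's identity states that
\begin{equation}\label{eq:jacobi}
\Pf (A^{-1}[X])=\pm\,\Pf A[V\setminus X]\,/\,\Pf A.
\end{equation}

\paragraph*{Orders and the Smith Form}
For $f\in\bbQ(z)$, let $\ord f$ be its order of vanishing at $z=0$, with $\ord0=\infty$. The functions of nonnegative order form a discrete valuation ring $\mcO$. A square matrix $M$ of rank $r$ over $\bbQ(z)$ can be brought to the form $\operatorname{diag}(z^{s_1},\dots,z^{s_r},0,\dots,0)$ by multiplying on both sides with matrices that are invertible over $\mcO$. The integers $s_i$ are its \emph{Smith exponents}, and their sum is the least order of an $r\times r$ minor. For an integer $t$, put
\[
N_t(M)=|\{i: s_i\le -t\}|.
\]

\begin{fact}\label{fact:smith}
Let $M$ be a $k\times k$ matrix over $\bbQ(z)$.
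\begin{enumerate}
\item $N_t(M)$ does not change if we add a matrix whose entries all have order greater than $-t$. It is additive over the blocks of a block-diagonal matrix.
\item If $M$ is skew-symmetric, then $N_t(M)$ is even.
\item Evaluating the vectors of $z^tM\mcO^k\cap\mcO^k$ at $z=0$ gives a subspace of $\bbQ^k$ of dimension $N_t(M)$.
\end{enumerate}
\end{fact}
\begin{proof}
The diagonal form gives (3). It also shows that $N_t(M)$ is the least number of generators of the image of $M\mcO^k$ in $(\bbQ(z)/z^{1-t}\mcO)^k$, which gives (1). For (2), pivot on an entry of least order, using the same operations on rows and on columns. This splits off a skew-symmetric $2\times2$ block, whose two exponents are equal, and we continue by induction.
\end{proof}

\paragraph*{Catalytic Computation}
A catalytic machine has a read-only input tape, a write-only output tape, a work tape and a catalytic tape. For every initial content of the catalytic tape, it must produce a correct output and halt with that content in place.

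Fix a dimension $N$ and a size parameter $s\ge N$. We call a subroutine \emph{lean} if it takes $\poly(s)$ time and $O(\log s)$ workspace, and uses a catalytic region of its own of $O(N\log s)$ bits, which it restores. It may read other parts of the catalytic tape as input. Lean subroutines remain lean when they are nested to constant depth or repeated $\poly(s)$ times.

A near-linear catalytic algorithm for the determinant is due to \cite{CDS}. We prove the variant that we need. The proof uses the recursion of Ben-Or and Cleve \cite{BC} as in \cite{BCKLS}, and a shifting trick that we know from \cite{CP}.

\begin{lemma}\label{lem:linalg}
Let $M$ be a matrix with at most $N$ rows and columns. Suppose that its entries are computable in space $O(\log s)$ and have the form $cz^e$, where $0\le e\le s$ and $c$ is a ratio of $s$-bit integers. Then lean subroutines compute $\ord\det M$ when $M$ is square, and $\rank M$ when all exponents $e$ are zero.
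\end{lemma}
\begin{proof}
We first work modulo a prime $p$ with $N<p\le\poly(s)$.

\emph{Registers.} Let $k\le N+1$. We need three registers with values in $\F_p^k$. Take $3k$ cells of $\beta=\lceil\log_2((3k+1)p)\rceil$ bits. For a shift $\sigma\in\{0,\dots,3k\}$, interpret a cell containing $x$ as $y=(x+\sigma p)\bmod 2^\beta$, and call it usable if $y<p\lfloor 2^\beta/p\rfloor$. The unusable values form an interval with fewer than $p$ elements, so each cell rules out at most one $\sigma$. We fix a $\sigma$ for which all cells are usable. The value of a cell is $y\bmod p$, and updates leave $\lfloor y/p\rfloor$ alone.

\emph{Matrix powers.} Let $T$ be a $k\times k$ matrix over $\F_p$ whose entries come from a lean subroutine, and let $\ell\le N$. Pad the product $T^\ell$ with identity matrices so that its length is a power of two. To carry out $R_2\gets R_2\pm PQR_1$, where $P$ and $Q$ are the two halves of a product, recursively carry out
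\[
R_2\gets R_2\mp PR_3,\quad R_3\gets R_3+QR_1,\quad R_2\gets R_2\pm PR_3,\quad R_3\gets R_3-QR_1 .
\]
The recursion has $O(\ell^2)$ leaves. Its stack takes two bits per level, since all other parameters can be recomputed from these bits. Run the program, note coordinate $i$ of $R_2$, and undo the program. Then do the same with coordinate $j$ of $R_1$ temporarily increased by $1$. The difference of the two noted values is $(T^\ell)_{ij}$.

\emph{Characteristic polynomial.} Let $S$ be a $k\times k$ matrix over $\F_p$ with $k\le N$, and let $e_j(S)$ be the sum of its principal $j\times j$ minors. Define $T$, indexed by $0,\dots,k$, by $T_{00}=1$ and $T_{j,j-i}=(-1)^{i-1}\operatorname{tr}(S^i)/j$ for $1\le i\le j$, with all other entries zero. By Newton's identities, $e_j(S)=(T^k)_{j0}$. So two nested uses of matrix powering compute $e_j(S)$, and in particular $\det S$.

\emph{Back to $\bbQ$.} If $p>Ns+1$ and $p$ divides no denominator in $M$, then the coefficient of $z^j$ in $\det M$, for $j\le Ns$, is congruent to $-\sum_{t\in\F_p^*}t^{-j}\det M(t)$. The numerator of this coefficient has $\poly(s)$ bits. So we can decide whether it is zero by trying $\poly(s)$ primes, each of size $\poly(s)$. This gives $\ord\det M$. For a rational matrix, $e_j(M^TM)$ is the sum of the squares of the $j\times j$ minors. Hence $\rank M$ is the largest $j$ with $e_j(M^TM)\ne0$, and we find it in the same way.
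\end{proof}

\section{The Optimum Weight from Vertex Values}\label{sec:weight}

Until the end of Section~\ref{sec:search} we work with the complete graph on $V=\{1,\dots,n\}$, where $n\ge4$ is even, and with nonnegative integer weights $w$. Other graphs will be reduced to this case. Put $\lambda=\lceil\log_2n\rceil$ and $K=2^{8\lambda}$. A \emph{cell} consists of $8\lambda$ bits, and we read it as a number in $\{0,\dots,K-1\}$.

\subsection{A linear algebraic formulation}

Let $a=(a_1,\dots,a_n)$ be a tuple of distinct cell values. Define a skew-symmetric matrix by
\[
A_{uv}=\frac{z^{w(uv)}}{a_u-a_v}\qquad(u\ne v).
\]
For a set $X\subseteq V$ of even size, let
\[
\omega(X)=\ord\Pf A[V\setminus X]=\tfrac12\ord\det A[V\setminus X].
\]
This is at least the minimum weight of a perfect matching on $V\setminus X$, and it can be larger because of cancellations. Lemma~\ref{lem:linalg} computes it.

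Let $\mcX$ consist of the empty set, the two-element sets, and the tails $X_j=\{2j+1,\dots,n\}$ for $0\le j\le n/2$. Note that $|\mcX|\le n^2$.

\begin{definition}
A \emph{violation} is a triple $(X,u,v)$, where $X\in\mcX$ and $u,v$ are distinct vertices outside $X$, such that
\[
w(uv)+\omega(X\cup\{u,v\})<\omega(X).
\]
The tuple $a$ is \emph{stable} if it has no violation.
\end{definition}

\begin{theorem}\label{thm:stable}
If $a$ is stable, then $\omega(\emptyset)$ is the minimum weight of a perfect matching.
\end{theorem}
\begin{proof}
We have $\omega(X_0)=0$, and stability gives $\omega(X_j)\le w(\{2j-1,2j\})+\omega(X_{j-1})$. Hence $\omega(\emptyset)=\omega(X_{n/2})$ is finite, and $A$ has an inverse $B$. We must show that $w(M)\ge\ord\Pf A$ for every perfect matching $M$.

By \eqref{eq:jacobi}, $\ord\Pf B[X]=\omega(X)-\omega(\emptyset)$. So stability at $X=\emptyset$ says that
\begin{equation}\label{eq:one}
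w(uv)+\ord B_{uv}\ge0\qquad\text{for all }u\ne v.
\end{equation}
Stability at $X=\{x,y\}$ says that, for distinct $x,y,u,v$,
\[
w(uv)+\ord(B_{xy}B_{uv}-B_{xu}B_{yv}+B_{xv}B_{yu})\ge\ord B_{xy}.
\]
By \eqref{eq:one} we may drop the term $B_{xy}B_{uv}$, and we obtain
\begin{equation}\label{eq:two}
w(uv)+\ord(B_{xu}B_{yv}-B_{xv}B_{yu})\ge\ord B_{xy}.
\end{equation}
This also holds when the pairs $\{x,y\}$ and $\{u,v\}$ meet, because the minor is then $\pm B_{xy}B_{uv}$. If $B_{xy}$ were zero for some $x\ne y$, then \eqref{eq:two} would make rows $x$ and $y$ of $B$ linearly dependent. So all off-diagonal entries of $B$ are nonzero.

\medskip\noindent\emph{Normalization.} Let $U=V\setminus\{n\}$. Put $\gamma_u=B_{nu}$ for $u\in U$, and $\gamma_n=1$. Replace $A_{uv}$ by $\gamma_u\gamma_vA_{uv}$, replace $B_{uv}$ by $B_{uv}/(\gamma_u\gamma_v)$, and add $\ord\gamma_u+\ord\gamma_v$ to $w(uv)$. The weights may now be negative. The relations $B=A^{-1}$ and $\ord A_{uv}=w(uv)$ are preserved, as are \eqref{eq:one} and \eqref{eq:two}. Both $\ord\Pf A$ and the weight of every perfect matching increase by $\sum_u\ord\gamma_u$. So we may assume that
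\[
B_{nu}=1\qquad\text{for all }u\in U.
\]
By \eqref{eq:one}, every edge at $n$ now has nonnegative weight.

Let $A'=A[U]$, and for $u\in U$ let $q_u=(B_{yu})_{y\in U}$. Row $n$ of $BA=I$ shows that the columns of $A'$, and hence its rows, sum to zero. Subtracting two columns of $AB=I$ gives
\begin{equation}\label{eq:diff}
A'(q_u-q_v)=e_u-e_v\qquad(u,v\in U),
\end{equation}
where $e_u$ is a unit vector. So $A'$ has rank $n-2$, and its kernel is spanned by the all-ones vector. Therefore all entries of its adjugate are equal. By \eqref{eq:jacobi}, a diagonal entry of the adjugate is $\det A[U\setminus\{u\}]=(B_{nu}\Pf A)^2=(\Pf A)^2$. The Smith exponents $s_1,\dots,s_{n-2}$ of $A'$ thus satisfy
\begin{equation}\label{eq:sum}
\textstyle\sum_i s_i=2\ord\Pf A.
\end{equation}

\medskip\noindent\emph{A laminar family.} For distinct $u,v\in U$, let $d(u,v)$ be the least order of a coordinate of $q_u-q_v$. It is finite by \eqref{eq:diff}. Taking $x=n$ in \eqref{eq:two} and letting $y$ range over $U$, we get
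\begin{equation}\label{eq:dual}
w(uv)\ge-d(u,v).
\end{equation}
For an integer $t$, the condition $q_u-q_v\in z^t\mcO^U$ is an equivalence relation on $U$. Call its classes the \emph{$t$-classes}, and put $\rho_t=\sum_H(|H|-1)$, where $H$ ranges over the $t$-classes.

\begin{claim}\label{clm:odd}
For every $t$, all $t$-classes have odd size, and $N_t(A')=\rho_t$.
\end{claim}
\begin{proof}
If $u$ and $v$ lie in one class, then $e_u-e_v\in z^tA'\mcO^U$ by \eqref{eq:diff}. These vectors span a space of dimension $\rho_t$. So $N_t(A')\ge\rho_t$ by Fact~\ref{fact:smith}(3).

If $u$ and $v$ lie in different classes, then $\ord A_{uv}\ge-d(u,v)>-t$ by \eqref{eq:dual}. Fact~\ref{fact:smith}(1) therefore gives $N_t(A')=\sum_HN_t(A[H])$. Since the rows of $A'$ sum to zero, the row sums of $A[H]$ have order greater than $-t$. Replace the last column of $A[H]$ by the sum of all its columns, which is an invertible operation over $\mcO$. By Fact~\ref{fact:smith}(1), we can then set that column to zero without changing $N_t$. Hence $N_t(A[H])\le|H|-1$.

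Comparing with the lower bound, we see that $N_t(A[H])=|H|-1$ for every class $H$. This number is even by Fact~\ref{fact:smith}(2).
\end{proof}

Choose $t_0$ so small that $U$ is a single $t_0$-class. Then $N_{t_0}(A')=n-2$, so $-s_i\ge t_0$ for all $i$. Counting level by level gives
\[
-\sum_is_i=(n-2)t_0+\sum_{t>t_0}\rho_t .
\]
Now let $M$ be a perfect matching, and let $M'$ be the set of its $n/2-1$ edges inside $U$. Because the $t$-classes are odd, at most $\rho_t/2$ edges of $M'$ have both ends in one $t$-class. Using \eqref{eq:sum}, we get
\[
\sum_{uv\in M'}d(u,v)\le\frac{n-2}2\,t_0+\sum_{t>t_0}\frac{\rho_t}2=-\ord\Pf A.
\]
The remaining edge of $M$ has nonnegative weight. So \eqref{eq:dual} gives $w(M)\ge\ord\Pf A$.
\end{proof}

\subsection{A violation exposes one vertex value}

Write $a[u\gets t]$ for the tuple $a$ with $a_u$ replaced by $t$. We call a cell value $t$ \emph{admissible} for $u$ if it differs from $a_v$ for all $v\ne u$.

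\begin{lemma}\label{lem:few}
Let $(X,u,v)$ be a violation, and let $\mu=w(uv)+\omega(X\cup\{u,v\})$. Let $S$ be the set of admissible $t$ for which the tuple $a[u\gets t]$ has $\omega(X)>\mu$. Then $a_u\in S$ and $|S|<n$. Moreover, $\mu$ and $S$ are defined without reference to $a_u$.
\end{lemma}
\begin{proof}
The value $a_u$ occurs only in row and column $u$. This gives the last statement, and $a_u\in S$ by the definition of a violation. Expand $\Pf A[V\setminus X]$ along $u$ by \eqref{eq:expand}, with $t$ in place of $a_u$. The coefficient of $z^\mu$ is
\begin{equation}\label{eq:poles}
R(t)=\sum_{y\notin X\cup\{u\}}\frac{c_y}{t-a_y},
\end{equation}
where $\pm c_y$ is the coefficient of $z^\mu$ in $z^{w(uy)}\Pf A[V\setminus(X\cup\{u,y\})]$. The numbers $c_y$ do not depend on $t$, and $c_v\ne0$ by the choice of $\mu$. Since the $a_y$ are distinct, $R$ has a pole at $a_v$. So $R$ is not identically zero, and it has fewer than $n$ zeros. Every element of $S$ is one of them.
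\end{proof}

The same observation gives an algorithm for the case in which free space is available.

\begin{lemma}\label{lem:clean}
Suppose that all weights are at most $W$, where $W\geq 1$. With $9n\lambda$ free bits in addition to the resources of a lean subroutine (for $N=n$ and $s=\poly(nW)$), we can construct a minimum-weight perfect matching.
\end{lemma}
\begin{proof}
We keep a tuple $a$ in $8n\lambda$ of the free bits, starting from $a_u=u$. Every finite value $\omega(X)$ is at most $nW/2$. Define
\[
\Phi(a)=\sum_{X\in\mcX}\min\{\omega(X),\,nW\}.
\]
Suppose that $(X,u,v)$ is a violation. We claim that $\Phi(a[u\gets t])<\Phi(a)$ for some admissible $t$.

Consider a set $Y\in\mcX$ with $u\notin Y$ and $\omega(Y)$ finite. As a function of $t$, the coefficient of $z^{\omega(Y)}$ in $\Pf A[V\setminus Y]$ has the form \eqref{eq:poles}, and it is nonzero at $t=a_u$. So fewer than $n$ values of $t$ increase $\omega(Y)$. For the other sets $Y\in\mcX$, no value of $t$ increases $\omega(Y)$. By Lemma~\ref{lem:few}, all but fewer than $n$ admissible values of $t$ bring $\omega(X)$ down to at most $\mu$, and $\mu\le nW/2$. Together with the inadmissible values, at most $n^3+2n<K$ values are excluded. This proves the claim.

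We find such a $t$ by trying all cell values. After at most $n^3W$ changes the tuple is stable.

Finally, keep a set $X$ in $n$ further bits, starting from $X=\emptyset$. While $X\ne V$, take a vertex $u\notin X$. By \eqref{eq:expand}, some other vertex $v\notin X$ has $w(uv)+\omega(X\cup\{u,v\})\le\omega(X)$. Output $uv$, and add $u$ and $v$ to $X$. The resulting perfect matching has weight at most $\omega(\emptyset)$, so it is optimal by Theorem~\ref{thm:stable}.
\end{proof}

\section{Constructing the Matching}\label{sec:search}

The last step of Lemma~\ref{lem:clean} stores a set of vertices, for which we have no room unless space has been freed. We therefore use a second tuple from the tape to make the edges of an optimal matching recognizable one at a time.

\subsection{Breaking ties with one number per vertex}

Let $b=(b_1,\dots,b_n)$ be any tuple of cell values. Put $\Lambda=n^2K$, and define
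\[
w_b(uv)=\Lambda\,w(uv)+b_u\,v+b_v\,u ,
\]
where the vertices $u$ and $v$ are treated as integers. On a perfect matching, the terms involving $b$ add up to less than $\Lambda$. So a perfect matching that is optimal for $w_b$ is optimal for $w$. In this subsection, $A$, $\omega$ and stability refer to the weights $w_b$.

Put $\theta(uv)=w_b(uv)+\omega(\{u,v\})$. A \emph{tie} is a triple of distinct vertices $(u,v,y)$ with $\theta(uv)=\theta(uy)<\infty$.

\begin{lemma}\label{lem:tie}
If $(u,v,y)$ is a tie, then $b_u$ can be computed from the triple, the tuple $a$ and the other entries of $b$.
\end{lemma}
\begin{proof}
The tie says that
\[
b_u(v-y)=\Lambda\big(w(uy)-w(uv)\big)+u(b_y-b_v)+\omega(\{u,y\})-\omega(\{u,v\}).
\]
The right-hand side does not involve $b_u$, because both Pfaffians omit the vertex $u$.
\end{proof}

\begin{lemma}\label{lem:read}
Suppose that $a$ is stable and that there is no tie. Then
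\[
M=\{uv:\theta(uv)=\omega(\emptyset)\}
\]
is a perfect matching of minimum weight.
\end{lemma}
\begin{proof}
Let $T_{uv}$ be the sum of the terms of $\Pf A$ that come from matchings containing $uv$. Then $\ord T_{uv}=\theta(uv)$, and $\Pf A=\sum_{v\ne u}T_{uv}$ for each $u$. The Pfaffian is nonzero by Theorem~\ref{thm:stable}. Let $cz^{\omega(\emptyset)}$ be its lowest term.

For a fixed $u$, the nonzero polynomials $T_{uv}$ have distinct orders. So exactly one of them has order $\omega(\emptyset)$, its lowest coefficient is $c$, and all the others have larger order. Thus every vertex lies on exactly one edge of $M$. Furthermore, the coefficient of $z^{\omega(\emptyset)}$ in $T_{uv}$ is $c$ if $uv\in M$, and $0$ otherwise.

The term of $\Pf A$ for a matching is a constant times $z$ raised to the weight of that matching. Hence
\[
z\frac{d}{dz}\Pf A=\sum_{uv}w_b(uv)\,T_{uv}.
\]
Comparing the coefficients of $z^{\omega(\emptyset)}$ gives $\omega(\emptyset)\,c=w_b(M)\,c$. So $w_b(M)=\omega(\emptyset)$, and $M$ is optimal by Theorem~\ref{thm:stable}.
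\end{proof}

\subsection{A compress or compute algorithm}

We state the bookkeeping separately, since it is needed again in Section~\ref{sec:mixed}. A \emph{seed} is a list of cells on the catalytic tape. A \emph{flaw} of a seed is a record of $6\lambda$ bits that names one of its cells, such that the content of this cell can be recomputed from the record and the other cells.

\begin{lemma}\label{lem:reserve}
Suppose that a problem has lean subroutines for the following tasks, where the seed has $O(N)$ cells and $\lambda=O(\log s)$:
\begin{enumerate}
\item given a seed, either find a flaw or declare the seed good;
\item given a flaw, recompute the cell that it names;
\item given a good seed, solve the problem;
\item given $2R\lambda$ additional free bits, where $R=O(N)$, solve the problem.
\end{enumerate}
Then the problem can be solved with the resources of a lean subroutine.
\end{lemma}

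\begin{algorithm}[ht]
\caption{CompressOrCompute, on a seed and reserve cells $C_1,\dots,C_R$}\label{alg:main}
\begin{algorithmic}[1]
\State $i\gets0$
\While{$i<R$ and task 1 returns a flaw $\varphi$}
\State $i\gets i+1$
\State Copy $C_i$ into the seed cell named by $\varphi$
\State Write $\varphi$ into the first $6\lambda$ bits of $C_i$
\EndWhile
\If{$i<R$}
\State Run task 3 on the current seed
\Else
\State Run task 4 in the last $2\lambda$ bits of each of $C_1,\dots,C_R$
\EndIf
\For{$j=i,i-1,\dots,1$}
\State Read the flaw $\varphi$ from $C_j$, and use task 2 to obtain a value $x$
\State Copy the seed cell named by $\varphi$ into $C_j$
\State Write $x$ into that seed cell
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proof}
Run Algorithm~\ref{alg:main}. If the first loop stops with $i<R$, then the current seed is good. Otherwise the original content of every reserve cell has been copied out, so the last $2\lambda$ bits of these cells may be overwritten. In both cases the output is correct, and neither the seed nor the records are changed while it is produced.

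We check restoration by downward induction on $j$. At the start of iteration $j$ of the last loop, the seed is as it was just after round $j$ of the first loop. In particular, the named cell holds the original content of $C_j$, and the other cells are as they were when $\varphi$ was found. So $x$ is the value that round $j$ overwrote. The iteration therefore restores $C_j$ and returns the seed to its state before round $j$.

Each loop has at most $R$ iterations. Outside the subroutines, we store only a counter, one record and one cell value.
\end{proof}

\begin{theorem}\label{thm:complete}
For weights in $\{0,\dots,W\}$, with $W\ge1$, a minimum-weight perfect matching of the complete graph can be constructed with $O(\log(nW))$ workspace and $O(n\log(nW))$ catalytic space, in time $\poly(nW)$.
\end{theorem}
\begin{proof}
We apply Lemma~\ref{lem:reserve} with $N=n$, $s=\poly(nW)$ and $R=5n$. The seed is $(a,b)$ and has $2n$ cells. The weights $w_b$ are bounded by $\poly(nW)$, so Lemma~\ref{lem:linalg} gives a lean subroutine for $\omega$.

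Task 1 looks for the following three kinds of flaw, in this order.
\begin{enumerate}
\item[(a)] \emph{A collision $a_u=a_v$ with $u\ne v$.} The record is $(u,v)$, and it names $a_u$. To recompute the cell, copy $a_v$.
\item[(b)] \emph{A violation $(X,u,v)$ for the weights $w_b$.} The record consists of the triple and the position of $a_u$ in the set $S$ of Lemma~\ref{lem:few}, taken in increasing order. It names $a_u$. Both to find the position and to recompute $a_u$, we run through the $K$ cell values and test each for membership in $S$.
\item[(c)] \emph{A tie $(u,v,y)$.} The record is the triple, and it names $b_u$. We recompute $b_u$ by Lemma~\ref{lem:tie}.
\end{enumerate}
The longest record is that of (b). It takes two bits for the kind, $2\lambda$ bits for $X$, $2\lambda$ bits for $u$ and $v$, and $\lambda$ bits for the position. This is at most $6\lambda$, since $\lambda\ge2$. There are polynomially many candidates of each kind, so tasks 1 and 2 are lean.

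A seed with none of these flaws is declared good. For task 3, we test every pair $uv$ and output it if $\theta(uv)=\omega(\emptyset)$. This is correct by Lemma~\ref{lem:read}. Task 4 has $10n\lambda$ free bits, and we apply Lemma~\ref{lem:clean} with the original weights $w$.
\end{proof}

\subsection{Matchings in arbitrary graphs}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Graphs with fewer than four vertices are handled directly. Let $c(uv)$ denote the given weights.

For a maximum-weight matching, add an isolated vertex if $n$ is odd. Put $w(uv)=W-c(uv)$ if $uv$ is an edge of positive weight, and $w(uv)=W$ for all other pairs. Every matching extends to a perfect matching of the complete graph. So the edges of $G$ of positive weight in a $w$-optimal perfect matching form a maximum-weight matching of $G$. We apply Theorem~\ref{thm:complete} and print only these edges. With $c\equiv1$, this is a maximum matching.

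For a minimum-weight perfect matching we may assume that $n$ is even. Put $w(uv)=c(uv)+W$ on edges and $w(uv)=nW+1$ on non-edges. A perfect matching of $G$ has $w$-weight at most $nW$. So a $w$-optimal perfect matching uses a non-edge exactly when $G$ has no perfect matching. We run Theorem~\ref{thm:complete} once without printing, to see whether this happens. If it does not, we run it again and print the matching.
\end{proof}

\begin{corollary}
The Gallai--Edmonds decomposition of a graph can be computed in polynomial time, with $O(\log n)$ workspace and $O(n\log n)$ catalytic space.
\end{corollary}
\begin{proof}
By counting the edges that the algorithm would print, we obtain the size $\nu$ of a maximum matching. The first part of the decomposition is $D=\{u:\nu(G-u)=\nu(G)\}$. The other two parts are the neighbours of $D$ outside $D$, and the remaining vertices. Membership in each part is decided with $O(n)$ computations of $\nu$.
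\end{proof}

\section{Rank of Mixed Matrices}\label{sec:mixed}

We now prove Theorem~\ref{thm:main2}. Let the mixed matrix have $r$ rows and $c$ columns, indexed by disjoint sets. Put $N=r+c$, which we may assume to be at least $4$. Define $\lambda$, $K$ and cells as before, with $N$ in place of $n$.

\subsection{A local test for maximum rank}

The seed has one cell $a_h$ for each row or column $h$. When these values are distinct, we substitute $1/(a_i-a_j)$ for the indeterminate in position $(i,j)$, and call the resulting matrix $A$. For a set $Y$ of rows and columns, let $A-Y$ be $A$ with these deleted, and let $\rho(Y)=\rank(A-Y)$.

A \emph{violation} is now a triple $(Y,i,j)$ in which $Y$ is empty or a single row, $(i,j)$ is the position of an indeterminate, $i\notin Y$, and
\[
\rho(Y\cup\{i,j\})=\rho(Y).
\]
The next lemma is a form of Geelen's optimality criterion \cite{Geelen1999}. We include the short proof.

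\begin{lemma}\label{lem:mixedstable}
If there is no violation, then $A$ is a completion of maximum rank.
\end{lemma}
\begin{proof}
Let $k=\rank A$, and let $I$ be the set of rows that occur in some linear dependence among the rows of $A$. Let $J$ be the set of columns that have an indeterminate in some row of $I$. Let $L$ be the kernel of the submatrix formed by the rows in $I$.

For each row $h\notin I$, every vector of the left kernel of $A$ vanishes at $h$. So there is a vector $x^h$ with $Ax^h=e_h$. The space $L$ is spanned by $\ker A$ and the vectors $x^h$. In particular,
\[
\dim L=(c-k)+(r-|I|),
\]
and $L$ is the sum of the spaces $\ker(A-Y)$ for $Y=\emptyset$ and for $Y=\{h\}$ with $h\notin I$.

We claim that every vector of $L$ vanishes on $J$. Otherwise, for one of these sets $Y$, some $x\in\ker(A-Y)$ has $x_j\ne0$, where $(i,j)$ holds an indeterminate and $i\in I$. Row $i$ still occurs in a dependence among the rows of $A-Y$, so deleting it does not change the rank. The vector $x$ then shows that deleting column $j$ does not change the rank either. Thus $(Y,i,j)$ is a violation, which is a contradiction.

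The submatrix with rows $I$ and with the columns outside $J$ contains no indeterminate. By the claim, its rank is $c-|J|-\dim L=k-(r-|I|)-|J|$. Putting back the other $r-|I|$ rows and $|J|$ columns, we see that every completion has rank at most $k$.
\end{proof}

\begin{lemma}\label{lem:mixedfew}
Let $(Y,i,j)$ be a violation, and let $k=\rho(Y\cup\{i,j\})$. Let $S$ be the set of admissible $t$ for which the seed $a[i\gets t]$ has $\rho(Y)\le k$. Then $a_i\in S$ and $|S|<N$. Moreover, $k$ and $S$ are defined without reference to $a_i$.
\end{lemma}
\begin{proof}
The first and last statements follow from the definitions. Take a nonsingular $k\times k$ submatrix of $A-(Y\cup\{i,j\})$, and extend it by row $i$ and column $j$. Expanding along row $i$ shows that the determinant of the extension, as a function of $t$, has the form
\begin{equation}\label{eq:mixedpoles}
\gamma+\sum_{h}\frac{\gamma_h}{t-a_h},
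\end{equation}
where $h$ ranges over columns and $\gamma_j\ne0$. This function is not identically zero, so it has at most $c<N$ zeros. It vanishes on $S$.
\end{proof}

\subsection{A catalytic rank algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
We apply Lemma~\ref{lem:reserve} with $R=4N$. Ranks are computed by Lemma~\ref{lem:linalg}.

A flaw is either a collision of two seed values, or a violation $(Y,i,j)$ together with the position of $a_i$ in the set $S$ of Lemma~\ref{lem:mixedfew}. The record takes at most $4\lambda+2\le6\lambda$ bits. It is found and decoded as in the proof of Theorem~\ref{thm:complete}. For a seed without flaws, we output the values $1/(a_i-a_j)$ and $\rank A$. This is correct by Lemma~\ref{lem:mixedstable}.

In task 4, the $8N\lambda$ free bits hold a new seed, initially $(1,\dots,N)$. Let $\Phi$ be the sum of $\rho(Y)$ over the empty set and the single rows. Suppose that $(Y,i,j)$ is a violation. For each of the at most $N$ terms of $\Phi$, fix a nonzero minor that attains the rank in that term. As a function of the value $t$ of $a_i$, this minor has the form \eqref{eq:mixedpoles}, so it has fewer than $N$ zeros. An admissible $t$ that avoids these zeros and the set $S$ lowers no term of $\Phi$ and raises $\rho(Y)$. At most $N^2+2N<K$ values are excluded, so such a $t$ exists, and we find one by trial. After at most $N^2$ changes there is no violation, and Lemma~\ref{lem:mixedstable} applies again.
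\end{proof}

\begin{corollary}
Let two matroids on $m$ elements be represented by rational $r\times m$ matrices, with total encoding length $s$. The largest size of a common independent set can be computed in polynomial time, with $O(\log s)$ workspace and $O((r+m)\log s)$ catalytic space.
\end{corollary}
\begin{proof}
We use the standard reduction (see \cite{Murota}). Let $A_1$ and $A_2$ be the two matrices, and let $X=\operatorname{diag}(x_1,\dots,x_m)$. The mixed matrix
\[
\begin{pmatrix}0&A_1\\A_2^T&X\end{pmatrix}
\]
has rank $m+\rank(A_1X^{-1}A_2^T)$ over $\bbQ(x_1,\dots,x_m)$, and this is the maximum rank of a completion. By the Cauchy--Binet formula, the second summand is the largest size of a common independent set. Now apply Theorem~\ref{thm:main2}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AAV} A.~Agarwala, Y.~Alekseev and A.~Vinciguerra. Linear matroid intersection is in catalytic logspace. In \emph{ITCS}, 2026.
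\bibitem{AM} A.~Agarwala and I.~Mertz. Bipartite matching is in catalytic logspace. In \emph{FOCS}, 2025.
\bibitem{BBRS} G.~Barnes, J.~F.~Buss, W.~L.~Ruzzo and B.~Schieber. A sublinear space, polynomial time algorithm for directed $s$-$t$ connectivity. \emph{SIAM J.\ Comput.} 27, 1998.
\bibitem{BC} M.~Ben-Or and R.~Cleve. Computing algebraic formulas using a constant number of registers. \emph{SIAM J.\ Comput.} 21, 1992.
\bibitem{BCKLS} H.~Buhrman, R.~Cleve, M.~Kouck\'y, B.~Loff and F.~Speelman. Computing with a full memory: catalytic space. In \emph{STOC}, 2014.
\bibitem{CDKMS} S.~Chakraborty, S.~Datta, A.~Kusre, P.~Mukhopadhyay and A.~Sinhababu. Maximum matching and related problems in catalytic logspace. arXiv:2604.24275, 2026.
\bibitem{CDS} S.~Chakraborty, S.~Datta and K.~Shandilya. Catalytic space-efficient algorithms for distance and determinant. arXiv:2610.41723, 2026.
\bibitem{CRS} S.~Chari, P.~Rohatgi and A.~Srinivasan. Randomness-optimal unique element isolation with applications to perfect matching and related problems. \emph{SIAM J.\ Comput.} 24, 1995.
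\bibitem{CGGRT} A.~Chatterjee, S.~Ghosh, R.~Gurjar, R.~Raj and T.~Thierauf. Bipartite matching is in NC. Preprint, 2026.
\bibitem{Chmel} P.~Chmel, A.~Dudeja, M.~Kouck\'y, I.~Mertz and N.~Rajgopal. Frontier space-time algorithms using only full memory. arXiv:2602.21089, 2026.
\bibitem{CLMP} J.~Cook, J.~Li, I.~Mertz and E.~Pyne. The structure of catalytic space: capturing randomness and time via compression. In \emph{STOC}, 2025.
\bibitem{CP} J.~Cook and E.~Pyne. Efficient catalytic graph algorithms. In \emph{ITCS}, 2026.
\bibitem{CGS} M.~Cygan, H.~N.~Gabow and P.~Sankowski. Algorithmic applications of Baur--Strassen's theorem: shortest cycles, diameter, and matchings. \emph{J.\ ACM} 62, 2015.
\bibitem{Edmonds} J.~Edmonds. Maximum matching and a polyhedron with $0,1$-vertices. \emph{J.\ Res.\ Nat.\ Bur.\ Standards B} 69, 1965.
\bibitem{Geelen1999} J.~F.~Geelen. Maximum rank matrix completion. \emph{Linear Algebra Appl.} 288, 1999.
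\bibitem{Geelen2000} J.~F.~Geelen. An algebraic matching algorithm. \emph{Combinatorica} 20, 2000.
\bibitem{KS} A.~R.~Klivans and D.~A.~Spielman. Randomness efficient identity testing of multivariate polynomials. In \emph{STOC}, 2001.
\bibitem{MVV} K.~Mulmuley, U.~V.~Vazirani and V.~V.~Vazirani. Matching is as easy as matrix inversion. \emph{Combinatorica} 7, 1987.
\bibitem{Murota} K.~Murota. \emph{Matrices and Matroids for Systems Analysis}. Springer, 2000.
\end{thebibliography}

\end{document}
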